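\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\def\E{\mathbb{E}}
\def\eps{\epsilon}
\def\1{\mathbf{1}}
\def\la{\lambda}
\def\lh{\hat\lambda}
\def\uh{\hat u}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title{The Product Rule Beyond Criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the product rule process two random edges are offered at each step, and we add the one for which the product of the sizes of the components at its ends is smaller. This is the original model of explosive percolation. Riordan and Warnke proved that its component size distribution has a deterministic limit up to the time $t_b$ at which the susceptibility diverges. They asked whether the associated differential equations have a unique solution, which would give a scaling limit for the giant component.

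We prove uniqueness and convergence for all time when the process starts from a graph whose component sizes follow a power law with Fisher exponent $2<\tau<7/3$. Such a graph is critical. We deduce that the process started from the empty graph converges for all time, provided that its limiting distribution at the single time $t_b$ is a power law, with any exponent. This hypothesis is supported by simulations, but we do not prove it. The proofs use a perturbed Burgers equation for the generating function of the component sizes and a maximum principle for the difference of two solutions.
\end{abstract}

\section{Introduction}

If uniformly random edges are added one at a time to an empty graph on $n$ vertices, then the fraction of vertices in the largest component after $tn$ steps converges to a deterministic function of $t$. This law of large numbers, due to Erd\H{o}s and R\'enyi \cite{ER}, underlies every finer description of the phase transition.

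In an Achlioptas process two random edges are offered at each step, and a rule selects one of them. Bohman and Frieze \cite{BF} showed that a rule can postpone the giant component. Rules that treat all sufficiently large components alike are now well understood. For these bounded-size rules, the fraction of vertices in components of each fixed size converges \cite{SW}, and so does the fraction in the giant component \cite{RWcont}. These two properties are called \emph{local} and \emph{global convergence}.

The product rule, proposed by Bollob\'as, is not a bounded-size rule. Its transition is so abrupt that Achlioptas, D'Souza and Spencer \cite{ADS} conjectured it to be discontinuous. Riordan and Warnke \cite{RWcont} disproved the conjecture, but pointed out that they could not show that the scaling limit exists. They later proved local convergence up to the blow-up time $t_b$ of the susceptibility \cite{RWsub}. They also showed that global convergence would follow from uniqueness for an infinite system of differential equations, and asked whether the system for the product rule has a unique solution \cite{RWunique}. Simulations suggest that some related processes fail to converge \cite{RWself}. We know of no convergence result for the two-choice product rule that passes through its critical point.

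The difficulty is that each equation involves all of the unknowns. For bounded-size rules, and for the rule of da Costa, Dorogovtsev, Goltsev and Mendes \cite{dC1}, finitely many equations can be solved at a time. For the product rule the giant component influences components of every size, and the usual Lipschitz constant of the system is not integrable at the critical time.

In this paper we prove that a solution can leave a critical power law in only one way. This settles the convergence question for power-law initial graphs with exponent in the range stated above. For the empty initial graph it reduces the question to a property of the subcritical solution, which is already known to be unique. That property remains unproved, so our result for the empty graph is conditional.

\section{Preliminaries}

At each step we choose four vertices independently and uniformly, lying in components of sizes $c_1,\dots,c_4$. We join the first two if $c_1c_2\le c_3c_4$, and the last two otherwise. Time $t$ corresponds to step $\lfloor tn\rfloor$.

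\paragraph{Notation.}
After $m$ steps, $N_k(m)$ is the number of vertices in components of size $k$, and $|C_1(m)|$ is the size of the largest component. We write $f\lesssim g$ for $f=O(g)$ and $f\asymp g$ for $f=\Theta(g)$. The positive constants $c,C$ may change from line to line. Sums over sizes run over the positive integers.

Given $\rho_k\ge0$ with $\sum_k\rho_k\le1$, put $\theta=1-\sum_k\rho_k$. Let $X,X_1,X_2,\dots$ be independent, each equal to $k$ with probability $\rho_k$ and to $\infty$ with probability $\theta$. For real $k$ let
\[T(k)=\Pr[X\ge k],\qquad F(k)=\Pr[k\le X<\infty].\]

\paragraph{The Differential Equations.}
An ordered pair of sizes $(x,y)$ is selected with probability $\rho_x\rho_y\,a(xy)$, where $a(m)=\alpha+\eta(m)$ and
\[\alpha=4\theta-2\theta^2,\qquad \eta(m)=\Pr[m<X_1X_2<\infty]+\Pr[m\le X_1X_2<\infty].\]
The pair $(x,\infty)$ is selected only if the other edge also meets the giant. Its probability is $\rho_x\theta\, b(x)$, where $b(x)=2\theta^2+2\theta(F(x)+F(x+1))$. Thus the system of \cite{RWunique} is
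\begin{equation}\label{ode}
\rho_k'=k\sum_{x+y=k}\rho_x\rho_ya(xy)-2k\rho_k\Big(\sum_y\rho_ya(ky)+\theta b(k)\Big),\qquad k\ge1.
\end{equation}
A \emph{solution} is a family $\rho_k(t)\ge0$ with $\sum_k\rho_k(t)\le1$ that satisfies the integrated form of (\ref{ode}). Identities between time derivatives are understood almost everywhere. Note that
\begin{equation}\label{ab}
a,b\le2,\qquad a(xy)\le4T(\min(x,y)),\qquad 2\theta^2\le b(x)\le4\theta T(x).
\end{equation}
For finitely supported $g$, (\ref{ode}) gives
\begin{equation}\label{weak}
\frac{d}{dt}\sum_x\rho_xg(x)=2\sum_{x,y}x\rho_x\rho_ya(xy)\big(g(x+y)-g(x)\big)-2\theta\sum_xx\rho_xb(x)g(x).
\end{equation}
In particular
\begin{equation}\label{flux}
T(k)'=2\sum_{x<k}x\rho_x\Big(\sum_{y\ge k-x}\rho_ya(xy)+\theta b(x)\Big),
\end{equation}
so $T(k)$ and $\theta$ are non-decreasing in time.

\paragraph{Susceptibility.}
Let $\chi=\sum_kk\rho_k$ be the susceptibility of the finite components. Letting $k\to\infty$ in (\ref{flux}) gives the inequality of measures
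\begin{equation}\label{kill}
d\theta\ge2\theta\sum_xx\rho_xb(x)\,dt\ge4\theta^3\chi\,dt.
\end{equation}

\paragraph{The Generating Function.}
For $\la>0$ put
\[\Phi(\la,t)=1-\sum_k\rho_ke^{-\la k},\qquad U=\Phi-\theta,\qquad p_j=\sum_kk^j\rho_ke^{-\la k},\qquad p=p_1=\partial_\la\Phi .\]
Then $\la p\le U$, $p_j\lesssim\la^{-j}U$ and $F(k)\lesssim U(1/k)$. By (\ref{ode}),
\begin{equation}\label{pde}
\partial_t\Phi=(2\alpha U+4\theta^3)\,\partial_\la\Phi+E,\qquad E=E^{(1)}+E^{(2)}\ge0,
\end{equation}
where
\begin{align*}
E^{(1)}&=2\sum_{x,y}x\rho_x\rho_ye^{-\la x}(1-e^{-\la y})\eta(xy),\\
E^{(2)}&=4\theta^2\sum_xx\rho_xe^{-\la x}(F(x)+F(x+1)).
\end{align*}
Let $\Lambda(\cdot,t)$ be the inverse function of $\Phi(\cdot,t)$, and let $\Lambda_0=\Lambda(\cdot,0)$. Then $\partial_\phi\Lambda=1/p$ and $\partial_\phi^2\Lambda=Q:=p_2/p^3$. Write $H(\phi,t)$ for $E/p$ evaluated at $\la=\Lambda(\phi,t)$. For $\theta(t)<\phi<1$,
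\begin{equation}\label{inv}
\Lambda(\phi,t)=\Lambda_0(\phi)-\int_0^t\big(2\alpha(\phi-\theta)+4\theta^3+H(\phi,r)\big)\,dr .
\end{equation}
We also put $s(t)=2\int_0^t\alpha\,dr$.

Characteristic curves and inverse functions are standard tools for the multiplicative coagulation equation; see R\'ath \cite{Rath}, R\'ath and T\'oth \cite{RT}, and Normand and Zambotti \cite{NZ}. Kang, Perkins and Spencer \cite{KPS} applied a quasi-linear equation and its characteristics to an Achlioptas process. We use these techniques, but none of the results of those papers.

\section{Main Results}

We say that $(\rho_k)$ has a \emph{power-law tail with exponent $\beta>0$} if
\begin{equation}\label{hyp}
\sum_k\rho_k=1,\qquad \rho_k\le Ck^{-1-\beta},\qquad\sum_{j\ge k}\rho_j\ge ck^{-\beta}\qquad(k\ge1).
\end{equation}
This holds if the number of components of size $k$ per vertex, $\rho_k/k$, is $\Theta(k^{-\tau})$ with Fisher exponent $\tau=2+\beta$, and there is no giant.

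\subsection{Power-Law Initial Graphs}

Da Costa, Dorogovtsev, Goltsev and Mendes \cite{dC2} studied explosive percolation from power-law initial conditions for their own rule, whose equations can be solved one at a time. For the product rule we prove the following.

\begin{thm}\label{thm1}
Let $\rho(0)$ have a power-law tail with exponent $0<\beta<1/3$. Then (\ref{ode}) has exactly one solution on $[0,\infty)$. The function $\theta$ is continuous, and $\theta(t)\asymp t^{\beta/(1-2\beta)}$ as $t\to0$. If the process starts from graphs with $N_k(0)/n\to\rho_k(0)$ for every $k$, then for all $t\ge0$ and $k\ge1$,
\begin{equation}\label{conv}
N_k(\lfloor tn\rfloor)/n\to\rho_k(t)\quad\text{and}\quad|C_1(\lfloor tn\rfloor)|/n\to\theta(t)\quad\text{in probability.}
\end{equation}
\end{thm}

\subsection{The Empty Initial Graph}

For the empty initial graph, Riordan and Warnke \cite[Theorem 1 and the remarks after it]{RWsub} proved that there are a time $t_b$ and probability distributions $\rho(t)$, $0\le t\le t_b$, with $N_k(\lfloor tn\rfloor)/n\to\rho_k(t)$ in probability. These distributions have exponential tails, uniformly on compact subsets of $[0,t_b)$, and $\chi(t)\to\infty$ as $t\uparrow t_b$.

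Simulations find a power law at the critical point, with $\tau$ about $2.06$ or $2.07$ \cite{LKP,LWD}. A critical power law is also the starting assumption in \cite{dC1}.

\begin{thm}\label{thm2}
Start from the empty graph, and suppose that $\rho(t_b)$ has a power-law tail with some exponent $\beta>0$. Then (\ref{ode}) has exactly one solution on $[0,\infty)$ with $\rho_1(0)=1$, and (\ref{conv}) holds for all $t\ge0$. Thus the product rule is locally and globally convergent.
\end{thm}

Nothing is assumed about the process after $t_b$, or about the value of $\beta$.

\subsection{Uniqueness at the Critical Point}

Both theorems rest on a local statement about the differential equations.

\begin{thm}\label{thm3}
Let $\rho(0)$ have a power-law tail with exponent $0<\beta<1/3$. Then any two solutions of (\ref{ode}) agree on some interval $[0,t_0]$ with $t_0>0$.
\end{thm}

The reason is the following. An offered edge meets a small giant with probability about $2\theta$, and then the other edge is almost always accepted. So large finite components merge as in the Erd\H{o}s--R\'enyi process run at speed $\alpha\approx4\theta$, while the giant absorbs them only at a rate of order $\theta^3$. We show that the remaining term $E$ in (\ref{pde}) is a small perturbation. However, $E$ depends on comparisons between sizes, which the generating function at real $\la$ does not control. A maximum principle for the tails $T(k)$ supplies the missing control.

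In Section \ref{secconv} we deduce Theorems \ref{thm1} and \ref{thm2} from Theorem \ref{thm3}. In Section \ref{secshape} we describe an arbitrary solution just after the critical point, and in Section \ref{secunique} we prove Theorem \ref{thm3}.

\section{Convergence: Proof of Theorems \ref{thm1} and \ref{thm2}}\label{secconv}

For two solutions $\rho,\tilde\rho$ and any quantity $Z$ built from them, write $\delta Z=\tilde Z-Z$ and $\bar Z=(Z+\tilde Z)/2$. Let $f(k)=\delta T(k)$ and $\|f\|=\sup_k|f(k)|$. The quantities $\delta\theta$, $\delta\rho_k$, $\delta F$, $\delta\Phi$, $\delta\eta$ and $\delta b$ are $O(\|f\|)$. So is the sum of $\delta\rho$ against any monotone function bounded by $2$.

The first lemma is the usual $\ell^1$ estimate for coagulation equations; compare Norris \cite{Norris}.

\begin{lem}\label{regular}
Two solutions that agree at time $t_1$ agree on $[t_1,t_2]$ if $\int_{t_1}^{t_2}\bar\chi\,dt<\infty$.
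\end{lem}

\begin{proof}
Subtracting the equations gives
\begin{align*}
\delta\rho_k'={}&2k\sum_{x+y=k}\delta\rho_x\bar\rho_ya(xy)-2k\,\delta\rho_k\Big(\sum_y\bar\rho_ya(ky)+\theta b(k)\Big)\\
&+O(\|f\|)\,k\Big(\bar\rho_k+\sum_{x+y=k}\bar\rho_x\bar\rho_y\Big).
\end{align*}
For later use we include a weight $\mu=\mu(t)\ge0$, and put $S=\sum_k|\delta\rho_k|e^{\mu k}$. We have $(x+y)e^{\mu y}-x\le(1+\mu x)ye^{\mu y}$. Hence, whenever the sums are integrable in time,
\begin{align}\label{ell1}
S'\le{}&\sum_x|\delta\rho_x|e^{\mu x}\Big[2(1+\mu x)\sum_yy\bar\rho_ye^{\mu y}a(xy)-(4\theta^3-\mu')x\Big]\notag\\
&+C\|f\|\sum_xx\bar\rho_xe^{\mu x}\sum_y\bar\rho_ye^{\mu y}.
\end{align}
For $\mu=0$ we have $\|f\|\le S$, so $S'\lesssim\bar\chi S$. Gronwall's inequality gives the result.
\end{proof}

The next lemma adapts the compactness argument of \cite{RWunique} to general initial graphs.

\begin{lem}\label{transfer}
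Suppose that $N_k(0)/n\to\rho_k(0)$ for all $k$, and $\sum_k\rho_k(0)=1$. The processes $(N_k(\lfloor tn\rfloor)/n)_{k\ge1}$ are tight, and every subsequential limit is almost surely a solution of (\ref{ode}). If the solution is unique and $\theta$ is continuous, then (\ref{conv}) holds.
\end{lem}

\begin{proof}
Each step changes $N_j$ by at most $2j$, which gives tightness. Fix $k$. Let $Y_m$ be the fraction of vertices that lie, after $m$ steps, in components of size at least $k$ other than $C_1$. A random edge joins two different components of size at least $k$ with probability at least $Y_m^2$. So the sum of $\min(|C|/k,1)$ over all components $C$ drops by $1$ with probability at least $Y_m^4$. This sum is at most $n/k$ and never increases. Hence $\sum_m\E Y_m^4\le n/k$.

For $j<k$, the expected one-step change of $N_j$ is within $O(j(Y_m+k^2/n))$ of the $j$th right-hand side of (\ref{ode}), evaluated at $(N_1/n,\dots,N_{k-1}/n,0,0,\dots)$. The martingale part is $o(n)$ by Azuma's inequality. Thus a subsequential limit satisfies the integrated equation with this truncation, up to an error of expectation $O(k^{-1/4})$. Letting $k\to\infty$ shows that it is a solution.

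Uniqueness now gives the first limit in (\ref{conv}). For $m'\le m$,
\[\sum_{j\ge k}N_j(m')-nY_{m'}\le|C_1(m)|\le k+\sum_{j\ge k}N_j(m).\]
The upper bound suffices at $t=0$. For $t>0$, average over $(t-h)n\le m'\le tn$, and let $n\to\infty$, $k\to\infty$ and $h\to0$, in that order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
A solution exists by Lemma \ref{transfer}. Lemma \ref{first} below gives the order of $\theta(t)$, and in particular $\theta(t)>0$ for $t>0$. By (\ref{kill}), $\chi$ is then integrable on $[t_0,\infty)$ for every $t_0>0$. Theorem \ref{thm3} and Lemma \ref{regular} give uniqueness. Since $\sum_k|\rho_k'|\lesssim\chi$, the function $\theta$ is continuous, and Lemma \ref{transfer} gives (\ref{conv}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{transfer}, the limit from \cite{RWsub} solves (\ref{ode}) on $[0,t_b]$. Every solution satisfies $\partial_t(\Phi/\la)\le4(\Phi/\la)^2$, by (\ref{ab}). So a solution that agrees with this limit at some time before $t_b$ has bounded susceptibility for a little longer. By Lemma \ref{regular} and continuity, all solutions agree on $[0,t_b]$.

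Suppose that $\beta\ge1/3$. For $t<t_b$ we then have $T(k)\lesssim\min(k^{-1/3},\chi/k)$. Splitting the sum at $k=\chi^{3/2}$ gives $\E\sqrt X\lesssim\sum_kk^{-1/2}T(k)\lesssim\chi^{1/4}$. Therefore
\[\chi'=2\,\E\min(X_1X_2,X_3X_4)\le2(\E\sqrt X)^4\lesssim\chi,\]
which contradicts the blow-up at $t_b$. Hence $\beta<1/3$. Theorem \ref{thm1}, applied from time $t_b$, gives uniqueness and continuity of $\theta$. Lemma \ref{transfer} completes the proof.
\end{proof}

\section{Barely Supercritical Solutions}\label{secshape}

From now on $\rho(0)$ satisfies (\ref{hyp}) with $0<\beta<1/3$, and $t>0$ is small. We use the scales
\[K=t^{-1/(1-2\beta)},\qquad\sigma=K^{-\beta},\qquad L=K/\sigma^2,\qquad J=K^{9/10},\qquad\ell=\log(1/t).\]
They satisfy $tK\sigma^2=1$, $\sigma\ge t$ and $L\le K^{5/3}\le t^{-5}$. Put
\begin{gather*}
w(k)=\max(k^{-\beta},\sigma),\qquad u(k)=\max\big(\min(k^{-\beta},(tk)^{-1/2}),\sigma^2\big),\\
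\nu(k)=1/t+\sigma ku(k).
\end{gather*}
The formula for $u$ changes at $k=K$ and $k=L$, and $k^{1/2}u(k)$ is non-decreasing.

The letter $\eps$ stands for a positive quantity that is $O(t^c)$ for some $c>0$. It may change from line to line, and it absorbs constants and powers of $\ell$. A statement made for $\la\lesssim1/K$ holds for $\la\le C/K$ with any fixed $C$, with constants depending on $C$. When we evaluate a solution at an earlier time $r\le t$, the scales still refer to $t$ unless we say otherwise.

The following four lemmas hold for every solution.

\begin{lem}\label{first}
We have $\Phi(\la,t)\lesssim\la^\beta+\sigma$, $T(k)\lesssim w(k)$, $\theta\asymp\sigma$ and $s\asymp\sigma t$.
\end{lem}

\begin{lem}\label{small}
At all times $r\le t$,
\begin{equation}\label{eta}
\eta(xy)\lesssim\eps\sigma+w(x)\1_{x<J}+w(y)\1_{y<J}.
\end{equation}
\end{lem}

\begin{lem}\label{shape}
At time $t$ the following hold.
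\begin{enumerate}
\item[(i)] $F(k)\lesssim u(k)e^{-ck/L}$ and $F(k)+\sigma^2\gtrsim u(k)$ for $k\ge1$.
\item[(ii)] $Q\asymp t$ and $p\asymp(t(\la+1/L))^{-1/2}$ for $0\le\la\lesssim1/K$. In particular $\chi\asymp K$.
\item[(iii)] $\theta$ is continuously differentiable, and $\theta'=4\theta^3\chi+E(0)\asymp\sigma/t$.
\end{enumerate}
\end{lem}

Let $\gamma=2\beta(1-\beta)+\beta/8$ and $\kappa=K^{-\gamma}$. Note that $\beta<\gamma<1/2$.

\begin{lem}\label{local}
If $m\ge1$ and $I\subset[m/2,m]$ is a set of consecutive integers, then at time $t$
\[\Pr[X\in I]\lesssim w(m)|I|/m+\kappa m^{-\beta}.\]
\end{lem}

\subsection{Size of the Giant}

By (\ref{hyp}), at time $0$ we have $\Phi\asymp\la^\beta$ and $p_j\asymp\la^{\beta-j}$ for $\la\le1$. Hence, for small $\phi$,
\begin{equation}\label{L0}
\Lambda_0^{(j)}(\phi)\asymp\phi^{1/\beta-j}\quad(j=0,1,2),\qquad|\Lambda_0'''(\phi)|\lesssim\phi^{1/\beta-3}.
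\end{equation}
In particular $\Lambda_0''(\phi)\asymp t$ when $\phi\asymp\sigma$.

\begin{proof}[Proof of Lemma \ref{first}]
Fix a small $\la_1$. As long as $\Phi(\la,t)\le2\Phi(\la,0)$ on $[\la_1,1]$, we have $T(k)\lesssim k^{-\beta}+\la_1^\beta$. For $\la$ in this interval, (\ref{ab}) then gives
\[\partial_t\Phi\lesssim\la^{-1}\,\E\min(\la X,1)\cdot\E[\min(\la X,1)T(X)]\lesssim\la^{3\beta-1}\le\la^\beta\la_1^{2\beta-1}.\]
By continuity the assumed bound lasts until time $c\la_1^{1-2\beta}$. Taking $\la_1=C/K$ proves the upper bounds.

Suppose next that $\theta=0$ on $[0,t]$. The quantity $Z=\E(1-k/X)_+$ is a positive combination of tails, so (\ref{flux}) gives
\[Z'=\sum_{x,y}\rho_x\rho_ya(xy)\big[(x+y-k)_+-(x-k)_+-(y-k)_+\big]\ge kT(k)^4\ge kZ^4 .\]
Since $Z(0)\gtrsim k^{-\beta}$ and $Z\le1$, we get $t\lesssim k^{3\beta-1}$ for every $k$, which is impossible. So $\theta(t)>0$ for all $t>0$.

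Finally, (\ref{inv}) with $\phi=2\theta(t)$ gives $\Lambda_0(2\theta)\ge\theta s$. Hence $s'\ge4\theta\gtrsim s^{\beta/(1-\beta)}$. As $s>0$ for $t>0$, integration gives $s\gtrsim\sigma t$, and then $\theta\gtrsim\sigma$.
\end{proof}

At every time $r\le t$ we now have $k^{-\beta}\lesssim T(k)\lesssim w(k)$. For fixed $j\ge1$ and $M\lesssim K$ it follows that
\begin{equation}\label{mom}
\sum_{x\le K}x^j\rho_x\asymp\sigma K^j,\qquad\sum_{x\le M}x^j\rho_xw(x)\lesssim M^{j-2\beta}.
\end{equation}
Therefore, for $\la\lesssim1/K$,
\begin{equation}\label{mom2}
p_j\gtrsim\sigma K^j,\qquad\sum_xx^j\rho_xw(x)e^{-\la x}\lesssim\sigma p_j,\qquad\sum_{x<J}x^j\rho_xw(x)\le\eps\sigma p_j .
\end{equation}

\subsection{The Perturbation}

\begin{proof}[Proof of Lemma \ref{small}]
By (\ref{ab}), the bound (\ref{eta}) holds with $\eta(J^2)$ in place of $\eps\sigma$. By (\ref{mom2}) and $\la p\le U$, it follows that
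\begin{equation}\label{Hfirst}
E/p\lesssim(\eta(J^2)+\eps\sigma)U+\sigma^3\qquad(\la\lesssim1/K).
\end{equation}
Put $\la_1=K^{-3/2}$. If two sizes below $K^{3/2}$ have product at least $J^2$, then both exceed $K^{3/10}$ and one is at least $J$. So $\eta(J^2)\lesssim U(\la_1)+\sigma^{6/5}$, and it suffices to prove that $U(\la_1,r)\le\eps\sigma$.

We first prove this on average. By (\ref{pde}), $\partial_t\Phi\ge\alpha\,\partial_\la(U^2)$. Integrating over $\la$ and time gives $\int_0^t\alpha U(\la_1)^2dr\lesssim\la_1\sigma$. Since $\beta<1/3$, we have $\int_0^tdr/\alpha\lesssim t/\sigma$. By Cauchy--Schwarz,
\[\int_0^tU(\la_1)\,dr\lesssim(\la_1t)^{1/2}=K^{-1/4}\sigma t.\]

Now fix $r\le t$ and write $U_1=U(\la_1,r)$. Let $\theta(r)<\phi\le\theta(r)+U_1$. Then $\Lambda(\phi,\cdot)\le\Lambda_0(\phi)\lesssim1/K$, so (\ref{Hfirst}) gives $\int_0^rH\le\eps\sigma^2t=\eps/K$. Also $0<\Lambda(\phi,r)\le\la_1$. By (\ref{inv}), $\Lambda_0$ is therefore within $\eps/K$ of an affine function on this interval. By (\ref{L0}), its second difference at the points $\theta(r)+iU_1/4$, $i=2,3,4$, is at least $cU_1^{1/\beta}$. Since $1/K=\sigma^{1/\beta}$, we conclude that $U_1\le\eps\sigma$.
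\end{proof}

We bound $E^{(1)}$ and its derivatives by (\ref{eta}) and (\ref{mom2}). For the derivatives of $E^{(2)}$ we use $F(x)\le U+p/x$. For $r\le t$ and $\la\lesssim1/K$ this gives
\begin{equation}\label{Ebounds}
\begin{gathered}
E^{(1)}\le\eps\sigma Up,\qquad E^{(2)}\lesssim\sigma^3p,\\
|\partial_\la E|\le\eps\sigma(Up_2+p^2),\qquad|\partial_\la^2E|\le\eps\sigma(Up_3+pp_2).
\end{gathered}
\end{equation}

\subsection{Tail of the Finite Components}

\begin{proof}[Proof of Lemma \ref{shape}]
\emph{Step 1: $Q\asymp t$ for $t^{10}\le\la\lesssim1/K$.}
Follow the characteristic $d\la_r/dr=-(2\alpha U+4\theta^3)$ backwards from $\la_t=\la$ to the time $c_0t$, where $c_0$ is a small constant. Along it, (\ref{pde}) gives
\[\frac{d\Phi}{dr}=E,\qquad\frac{dp}{dr}=2\alpha p^2+\partial_\la E,\qquad\frac{dp_2}{dr}=6\alpha pp_2-\partial_\la^2E .\]
Since $E\ge0$, we have $\Phi(\la_r,0)\le\Phi(\la,t)\lesssim\sigma$, so $\la_r\lesssim1/K$. On $[c_0t,t]$ we have $\alpha\asymp\sigma$, and hence
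\[\int\sigma p\,dr\le\int\frac{\sigma U}{\la_r}\,dr\lesssim\int\frac{|d\la_r|}{\la_r}\lesssim\ell .\]
Sizes above $C\ell/\la_r$ contribute at most $1$ to $p_3$, so $p_2/p\le p_3/p_2\lesssim\ell/\la_r$. The terms containing $\alpha$ cancel in the derivative of $\log Q$. By (\ref{Ebounds}), this derivative is at most $\eps\sigma U/\la_r$ in absolute value. So $\log Q$ changes by at most $\eps$ along the curve. Similarly $\Phi$ changes by at most $\eps\sigma$.

Thus $\Phi(\la_{c_0t},c_0t)\ge\theta(t)/2$. If $c_0$ is small, Lemma \ref{first} at time $c_0t$ forces $\la_{c_0t}\asymp1/K$. At that point $p_j\asymp\sigma K^j$, so $Q\asymp t$, as claimed.

\emph{Step 2: $F(k)\lesssim(tk)^{-1/2}$ for $K\le k\le t^{-10}/2$.}
Put $\la_1=2t^{10}$. Since $\partial_\la(p^{-2})=2Q$, Step 1 gives $p\lesssim(t\la)^{-1/2}$ for $\la_1\le\la\le1/K$, at all times in $[t/2,t]$. By (\ref{pde}), (\ref{Ebounds}) and the first inequality in (\ref{kill}),
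\begin{equation}\label{dU}
dU\le\Big(C\sigma pU-4\theta^3\sum_xx\rho_x(1-e^{-\la x})\Big)dr .
\end{equation}
The sum is at least $U/\la-p$. At $\la=\la_1$ we have $\la p=o(\sigma^2)$, so $dU\le\sigma^3(Cp-cU/\la_1)\,dr$ on $[t/2,t]$. Therefore $U(\la_1,t)\lesssim(\la_1/t)^{1/2}$. Integrating the bound on $p$ gives $U(\la,t)\lesssim(\la/t)^{1/2}$ on $[\la_1,1/K]$, which proves the claim.

\emph{Step 3: $\chi\lesssim K$.}
Let $g(x)=(1-e^{-\la x})/\la$, $V=U/\la=\sum\rho_xg(x)$ and $V_2=\sum\rho_xg(x)^2$. On $[t/2,t]$, (\ref{dU}) gives $dV\le(C\sigma V^2-c\sigma^3V_2)\,dr$. For a large constant $B$, Step 2 and Cauchy--Schwarz give
\[V\le\sum_{x<BL}x\rho_x+(F(BL)V_2)^{1/2}\lesssim B^{1/2}K+B^{-1/4}\sigma V_2^{1/2}.\]
So $dV\le-\sigma V^2dr$ whenever $V$ exceeds a sufficiently large multiple of $K$. Hence $V(t)\lesssim K+1/(\sigma t)\lesssim K$. Now let $\la\to0$.

\emph{Step 4: the exponential cutoff.}
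Let $r_0=t-c_1\sigma t$ and $\mu(r)=\theta(r_0)^3(r-r_0)$, so that $\mu(t)\asymp c_1/L$. For $m\ge K$ put $M_j=\sum_{x\le m}x^j\rho_xe^{\mu x}$. We have $a(xy)\lesssim w(x)w(y)/\sigma$, and by (\ref{mom}) $\sum_{x\le m}x^j\rho_xw(x)e^{\mu x}\lesssim\sigma M_j$. So (\ref{weak}), with $g(x)=xe^{\mu x}\1_{x\le m}$, gives
\[M_1'\le C\sigma M_1(M_1+\mu M_2)-3\theta^3M_2\qquad\text{on }[r_0,t].\]
By Step 3, $M_1(r_0)\le C_0K$ for some constant $C_0$. If $c_1$ is small and $M_1\le2C_0K$, the terms containing $M_2$ have a negative sum. The interval has length $c_1/(\sigma K)$, so $M_1$ stays below $2C_0K$ when $c_1$ is small. Letting $m\to\infty$, we obtain
\begin{equation}\label{expm}
\sum_xx\rho_x(t)e^{cx/L}\lesssim K .
\end{equation}
With Step 2 and Lemma \ref{first}, this proves the upper bound in (i). It also shows that $p$ and $p_2$ vary by a factor $1+o(1)$ on $[0,t^{10}]$, so $Q\asymp t$ down to $\la=0$. Finally, it justifies (\ref{pde}) and its derivatives at $\la=0$. This gives the identity in (iii), and $\theta'\asymp\sigma^3\chi$.

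\emph{Step 5: lower bounds.}
At $\la=0$, the derivative of (\ref{pde}) gives
\[(1/\chi)'=-2\alpha+4\theta^3Q\chi+O(\eps\sigma).\]
This is negative when $\chi\le cK$, for a small $c$. Moreover $1/\chi\to0$ as $t\to0$, and $1/K$ increases with $t$. Hence $\chi\gtrsim K$, which completes (iii). Integrating $\partial_\la(p^{-2})=2Q$ completes (ii).

By (ii), $U(\la)+\sigma^2\gtrsim u(1/\la)$ for $\la\le1/K$. If $k\le c_2K$ with $c_2$ small, then $F(k)=T(k)-\theta\gtrsim k^{-\beta}$. For larger $k$ take $\la=\zeta/k$ with $\zeta\le c_2$. Then
\[c\,\zeta^{1/2}u(k)\le U(\la)+\sigma^2\le\la\sum_{j\le k}F(j)+F(k)+\sigma^2\le C\zeta u(k)+F(k)+\sigma^2 .\]
A small constant $\zeta$ gives the lower bound in (i).
\end{proof}

Part (i) and (\ref{expm}) imply that $F(k)\lesssim k^{-\beta}$, uniformly over all small times. Since $\eta(m)\le2\sum_j\rho_jF(m/j)$, we also have, uniformly,
\begin{equation}\label{etacrude}
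\eta(m)\lesssim m^{-\beta}\log(2+m).
\end{equation}

\subsection{Short Intervals of Sizes}

Put $d_k=\kappa k^{1-\beta}/w(k)$. This increases with $k$, is at most $\kappa k$, and equals $K^{1-\beta/8}$ at $k=L$. We claim that
\begin{equation}\label{powers}
\kappa k^{1-\beta}+k^{1-\beta}d_k^{-2\beta}+k^{1/2}w(k)\le\eps\,\nu(k)\qquad(k\ge1).
\end{equation}
Each term on the left is increasing, and is a sublinear power of $k$ for $k\ge K$. So it suffices to check $k=K$ and $k=L$. At $k=K$ we have $\nu\asymp K^{1-2\beta}$, and the claim follows from $\beta<\gamma<1/2$. At $k=L$ we have $\nu/L\asymp K^{-3\beta}$. The three terms, divided by $L$, are $K^{-3\beta-\beta/8}$, $K^{-3\beta-7\beta^2/4}$ and $K^{-1/2-2\beta}$. This proves (\ref{powers}).

\begin{proof}[Proof of Lemma \ref{local}]
For $m>L\ell^2$ the result follows from (\ref{expm}). Otherwise let $d=\lceil d_m\rceil\le\eps K$ and $\psi(z)=(1-|z|/d)_+$. For integers $1\le k\le m$ and times $r\le t$ put
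\[W(k)=\sum_xx\rho_x\psi(x-k).\]
It suffices to show that $W(k)\lesssim d\,w(k)$ at time $t$, since $I$ is covered by $O(1+|I|/d)$ windows of length $d$. This bound holds at time $0$ by (\ref{hyp}). For $k\le8d$ it holds at all times, since $F(j)\lesssim j^{-\beta}$.

Suppose that at some time $k>8d$ maximizes $W(j)/w(j)$ over $j\le k$. We claim that then
\begin{equation}\label{Wineq}
W(k)'\le\big(C/t+\eps\nu(k)-ck(\alpha F(k)+\theta^3)\big)W(k).
\end{equation}
Let $k_0=\min(K,k/2)$. For $k_0\le j\le k$, the windows centred at $j-d$, $j$ and $\min(j+d,k)$ show that
\begin{equation}\label{cover}
\sum_{x\le k,\ |x-j|<d}x\rho_x\lesssim W(k).
\end{equation}
Apply (\ref{weak}) with $g(x)=x\psi(x-k)$. The last term there is at most $-ck\theta^3W(k)$. We split the double sum into three parts.

\emph{Terms with $y>k-k_0$.} The terms $-g(x)$ contribute at most $-ck\alpha F(k)W(k)$. If $g(x+y)>0$, then $x<k_0+d$, $a(xy)\lesssim w(x)$ and $g(x+y)\lesssim y\psi(y-(k-x))$. So the terms $g(x+y)$ contribute at most
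\[C\sum_{x<k_0+d}x\rho_xw(x)W(k-x)\lesssim W(k)/t,\]
by (\ref{mom}).

\emph{Terms with $y\le k-k_0$ and coefficient $\alpha$.} Put $z=x-k$ and $\psi_1(z)=z\psi(z)$, so that $g(x)=k\psi(z)+\psi_1(z)$. The part $k\psi$ contributes
\[2\alpha k\sum_{y\le k-k_0}\rho_y\big(W(k-y)-W(k)\big).\]
This is at most $0$ if $k\ge2K$. Otherwise it is at most $C\sigma W(k)\sum_{y\le K}y\rho_y\lesssim W(k)/t$. The increment $\psi_1(z+y)-\psi_1(z)$ is at most $\min(y,d)\psi(z)$ for $z>0$. For $z\le0$ it is at most $C\min(y,d)(\1_{|z|<d}+\1_{|z+y|<d})$. By (\ref{cover}), the part $\psi_1$ contributes at most $C\sigma d^{1-\beta}W(k)\lesssim W(k)/t$.

\emph{Terms with $y\le k-k_0$ and coefficient $\eta(xy)$.} We have $g(x+y)-g(x)\lesssim k\min(y/d,1)$. This difference is positive only if $x<k$ and $|x-(k-y)|<d$, and then $x\ge(k-y)/2$. By (\ref{cover}) and (\ref{etacrude}), the contribution is at most
\[CW(k)\,k\sum_{y\le k-k_0}\rho_y\min(y/d,1)\,\eta\big((k-y)y/2\big)\lesssim\ell k^{1-\beta}d^{-2\beta}W(k).\]
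Here terms with $y>k/2$ occur only if $k>2K$, and for them $\eta\lesssim\ell\sigma^2\le\ell d^{-2\beta}$. Since $d\ge d_k$, (\ref{powers}) completes the proof of (\ref{Wineq}).

Choose $c_3>0$ so small that the term $\eps\nu(k)$ in (\ref{Wineq}) is $O(1/t)$ for $k\le K^{1+c_3}$. Gronwall's inequality, applied to the maximum of $W(k)/w(k)$ over these $k$, proves the required bound for them on $[0,t]$. For larger $k$ and times in $[t/2,t]$, Lemma \ref{shape}(i) shows that the coefficient in (\ref{Wineq}) is at most $-t^{-1-c}$. So the maximum of $W(k)/(d\,w(k))$ over $k\le m$ decays at this exponential rate whenever it exceeds a large constant. It is at most $t^{-C}$ at time $t/2$, and so it is $O(1)$ at time $t$.
\end{proof}

\section{Uniqueness: Proof of Theorem \ref{thm3}}\label{secunique}

Let $\rho,\tilde\rho$ be two solutions with the same initial value. We use the notation of Section \ref{secconv}, and put
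\[D=D(t)=\sup_{r\le t}\|f(\cdot,r)\| .\]
We prove two lemmas in Sections \ref{sectail} and \ref{secgf}. They show that the far tails and the generating functions differ by much less than $D$. In Section \ref{secmax} we conclude that $D=0$.

\begin{lem}\label{dtail}
At time $t$, $|\delta F(k)|\le t^{-C}De^{-ck/L}$ for all $k$.
\end{lem}

\begin{lem}\label{dgf}
At time $t$, $|\delta\theta|\le\eps D$, and $|\delta\Phi(\la)|\le\eps D$ for $\la\lesssim1/K$.
\end{lem}

\subsection{Difference of the Tails}\label{sectail}

\begin{proof}[Proof of Lemma \ref{dtail}]
Use (\ref{ell1}) with $\mu(t)=c_4/L(t)$ for a small constant $c_4$. Then $\mu'=O(\sigma^4)$, and $S$ is bounded by (\ref{expm}). For $x\ge K$, (\ref{ab}), (\ref{mom}) and (\ref{expm}) give $\sum_yy\bar\rho_ye^{\mu y}a(xy)\lesssim\sigma K$. Since $\sigma^3L=\sigma K$, the square bracket in (\ref{ell1}) is at most $-\sigma K$ for $x\ge CL$. For smaller $x$ it is at most $CK$, and $|\delta\rho_x|\le2D$. Therefore
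\[S'\le-\sigma KS+CKLD .\]
Here $\sigma K=t^{-1-\beta/(1-2\beta)}$, and $KL$ is a power of $1/t$. Integrating from time $0$ gives $S\le t^{-C}D$.
\end{proof}

We record one consequence:
\begin{equation}\label{deta}
|\delta\eta(m)|\le\eps D\qquad\text{for $m\ge J^2$ at times $t^{1.01}\le r\le t$.}
\end{equation}
Indeed, $\delta\Pr[m\le X_1X_2<\infty]=2\sum_j\bar\rho_j\,\delta F(m/j)$. The terms with $j>K^{1/20}$ have total weight at most $\eps$. For the others $m/j\ge K^{7/4}$, while $L(r)\le K^{1.7}$, so Lemma \ref{dtail} at time $r$ applies.

\subsection{Difference of the Generating Functions}\label{secgf}

\begin{proof}[Proof of Lemma \ref{dgf}]
We work at points $(\la,r)$ with $r\le t$ and $0\le\la\lesssim1/K$, such that either $r\gtrsim t$ or $\la\gtrsim1/K$. By Lemma \ref{first}, $(\Lambda(\phi,r),r)$ is such a point whenever $\theta(t)\le\phi\lesssim\sigma$. Put $\lh=\la+1/L$ and $\uh=(\lh/t)^{1/2}\lesssim\sigma$. For both solutions,
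\begin{equation}\label{scales}
U+\sigma^2\asymp\uh,\qquad p\asymp\uh/\lh,\qquad p_j\lesssim\uh/\lh^j .
\end{equation}
This follows from Lemma \ref{shape} if $r\gtrsim t$, and from Lemma \ref{first} and (\ref{mom2}) if $\la\gtrsim1/K$. In the same way $E^{(2)}\lesssim\sigma^2\ell/t$. So (\ref{Ebounds}) gives $|\partial_\la^jE|\le\eps\sigma/(t\lh^j)$ for $j=0,1,2$. Since $\partial_\phi=p^{-1}\partial_\la$, we obtain
\begin{equation}\label{Hb}
H_\phi=\frac{\partial_\la E}{p^2}+\frac{Ep_2}{p^3},\qquad|H_\phi|\le\eps\sigma,\qquad|H_{\phi\phi}|\le\eps\sigma/\uh .
\end{equation}

\emph{Step 1: the two perturbations at the same $\la$.}
Suppose that $g(0)=0$, that $\psi\ge0$ is non-increasing, and that $\omega$ is a non-increasing bound for $|\delta F|$. Then
\begin{equation}\label{parts}
\Big|\sum_x\delta\rho_x\,g(x)\psi(x)\Big|\le2\sum_x|g(x)-g(x-1)|\,\omega(x)\psi(x).
\end{equation}
For $\psi=\1_{x\le m}$ this is summation by parts, and the general case is a positive combination of these. We take $\omega=2D$, improved by Lemma \ref{dtail} when $r\gtrsim t$. In particular $|\delta p_j|\lesssim D\ell^j\lh^{-j}$.

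We claim that for $j=0,1$ and $r\ge t^{1.01}$,
\begin{equation}\label{dE}
|\partial_\la^j\delta E|\le\eps\sigma D\,\uh/\lh^{j+1}.
\end{equation}
Take $j=0$. In $E^{(1)}$ the difference falls on $\eta$, $\rho_x$ or $\rho_y$.
\begin{itemize}
\item The term with $\delta\eta$ is at most $\eps D\uh^2/\lh$. Here we use (\ref{deta}) for $x,y\ge J$, and (\ref{mom2}) for the other pairs.
\item For the term with $\delta\rho_x$, apply (\ref{parts}) with $g(x)=xe^{-\la x}$ and $\psi(x)=\eta(xy)$, and then apply (\ref{eta}). The result is $O(D\uh(\eps\sigma/\lh+J^{1-\beta}))$.
\item For the term with $\delta\rho_y$, do the same with $g(y)=1-e^{-\la y}$. The result is $O(D(\uh/\lh)(\eps\sigma+\la J^{1-\beta}))$.
\end{itemize}
These bounds suffice, because $\uh\lesssim\sigma$ and $J^{1-\beta}\le\eps\sigma/\lh$. In $E^{(2)}$, the difference of the factors $\theta^2$ contributes $O(\sigma D\ell\uh^2/\lh)$. The differences of $\rho_x$ and $F$ contribute $O(\sigma^2D\uh/\lh)$. This proves (\ref{dE}) for $j=0$.

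Differentiation either replaces $xe^{-\la x}$ by $-x^2e^{-\la x}$, or replaces $1-e^{-\la y}$ by $ye^{-\la y}$. The same estimates then hold with a further factor of at most $C\ell/\lh$, which proves (\ref{dE}) for $j=1$. For $r<t^{1.01}$ we only have $|\delta\eta|\lesssim D$, and (\ref{dE}) holds with a constant in place of $\eps$.

By the formula in (\ref{Hb}), the values of $H_\phi$ and $\tilde H_\phi$ at the same $\la$ differ by at most $\eps\sigma D/\uh$ for $r\ge t^{1.01}$. At earlier times they differ by $O(D)$.

\emph{Step 2: the two perturbations at the same $\phi$.}
Let $\max(\theta(t),\tilde\theta(t))\le\phi\lesssim\sigma$. By symmetry, suppose that $\la=\Lambda(\phi,r)\ge\tilde\Lambda(\phi,r)$. Then $\tilde\Phi(\la,r)\in[\phi,\phi+D]$. By Lemma \ref{shape}(iii), both $\phi-\theta(r)$ and $\phi-\tilde\theta(r)$ are at least $c\sigma(t-r)/t$. So Step 1, (\ref{scales}) and the bound on $\tilde H_{\phi\phi}$ give
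\[|\tilde H_\phi(\phi,r)-H_\phi(\phi,r)|\le\frac{\eps D}{\sigma+(t-r)/t}+CD\,\1_{r<t^{1.01}} .\]
Write $h=\partial_\phi\Lambda$ and $R(\phi,t)=\int_0^tH_\phi(\phi,r)\,dr$. By (\ref{inv}), (\ref{Hb}) and the last bound,
\begin{equation}\label{R}
h=\Lambda_0'(\phi)-s-R,\qquad|R|\le\eps\sigma t,\qquad|\partial_\phi R|\le\eps t,\qquad|\delta R|\le\eps Dt .
\end{equation}

\emph{Step 3: the giant.}
Let
\[z=\Lambda_0'(\theta)-s=1/\chi+R(\theta,t).\]
Then $|z|\le\eps s$, and (\ref{R}) gives $\delta(1/\chi)=\delta z+O(\eps Dt)$. By Lemma \ref{shape}(iii),
\[z'=\Lambda_0''(\theta)\big(4\theta^3\chi+E(0)\big)-2\alpha .\]
Subtract the two equations. By (\ref{L0}) and (\ref{dE}), all terms except $4\theta^3\Lambda_0''(\theta)\,\delta\chi$ are $O(\eps D/\sigma)$. Since $\delta\chi=-\chi\tilde\chi\,\delta(1/\chi)$, we get
\[\delta z'=-\Gamma\big(\delta z+O(\eps Dt)\big),\qquad\Gamma=4\theta^3\Lambda_0''(\theta)\chi\tilde\chi\asymp\frac1{\sigma t}.\]
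The error inside the bracket is bounded by the increasing function $Ct^{1+c}D(t)$, and $\delta z\to0$ as $t\to0$. Hence $|\delta z|\le\eps Dt$.

Define $\Psi$ by $\Psi(\Lambda_0'(\phi))=8\phi-4\phi^2$, so that $s'=\Psi(s+z)$. By (\ref{L0}), $\Psi(v)\asymp v^{\beta/(1-\beta)}$ and $|\Psi^{(j)}(v)|\lesssim\Psi(v)/v^j$ for $j=1,2$. The function $G(v)=\int_0^vdv'/\Psi(v')$ is finite, and
\[\frac d{dt}G(s)=\frac{\Psi(s+z)}{\Psi(s)} .\]
The right-hand side has derivative $O(1/s)$ in $z$ and $O(|z|/s^2)$ in $s$. Using the trivial bound $|\delta s|\lesssim Dt$, we see that its values for the two solutions differ by at most $\eps D/\sigma$. Integrating from time $0$ gives $|G(\tilde s)-G(s)|\le\eps Dt/\sigma$. Hence $|\delta s|\le\eps Dt$. Since $\Lambda_0'(\theta)=s+z$ and $\Lambda_0''\asymp t$, it follows that $|\delta\theta|\le\eps D$.

\emph{Step 4: the generating function.}
By (\ref{R}), Step 3 and $\partial_\phi h=Q\asymp t$, we have $|\tilde h(\tilde\theta+v)-h(\theta+v)|\le\eps Dt$ for $0\le v\lesssim\sigma$. Both functions are of order $t(v+\sigma^2)$, and
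\[\la=\int_0^Uh(\theta+v)\,dv=\int_0^{\tilde U}\tilde h(\tilde\theta+v)\,dv .\]
By (\ref{scales}), this gives $t\uh\,|\delta U|\le\eps Dt\uh$. So $|\delta\Phi|\le\eps D$.
\end{proof}

\subsection{The Maximum Principle}\label{secmax}

\paragraph{Choice of a Maximum.}
Suppose that Theorem \ref{thm3} fails. By (\ref{flux}) and Lemma \ref{first}, $|f(k,t)|\lesssim\min(kt,w(k))\lesssim t^{\beta/2}$. Set $f(\infty,t)=\delta\theta(t)$. For each small $t_0$, the function $t^{-\beta/4}|f(k,t)|$ then attains a positive maximum over $0<t\le t_0$ and $k\le\infty$. At a maximizing pair we have $|f(k,t)|=D(t)$, so Lemmas \ref{dtail} and \ref{dgf} give $2\le k\le L\ell^2$.

Let $t_0\to0$, exchanging the two solutions where necessary. We obtain a sequence of pairs $(k,t)$ with $t\to0$ and
\begin{equation}\label{max}
f(k,t)=D>0,\qquad\partial_tf(k,t)\ge\frac{\beta D}{4t}.
\end{equation}
We will show that at these pairs
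\begin{equation}\label{key}
\partial_tf(k)\le2\sum_{x<k}\big(\alpha\bar F(k-x)+2\theta^3\big)f(x)-c\,\sigma ku(k)D+\eps\nu(k)D .
\end{equation}

Write (\ref{flux}) as
\begin{equation}\label{split}
T(k)'=2\alpha A+4\theta^3\chi_k+4\theta^2\sum_{x<k}x\rho_x(F(x)+F(x+1))+2B,
\end{equation}
where
\[\chi_k=\sum_{x<k}x\rho_x,\qquad A=\sum_{x<k}x\rho_xF(k-x),\qquad B=\sum_{x<k\le x+y}x\rho_x\rho_y\eta(xy).\]
By Lemma \ref{shape}(i), $\chi_k\lesssim ku(k)$. For $M\le K$, let $A_M$ be the part of $A$ with $\min(x,k-x)<M$. Then
\begin{equation}\label{AM}
A_M\lesssim M^{1-2\beta}+\eps\nu(k).
\end{equation}
For $x\le k/2$ this follows from (\ref{mom}). By Lemma \ref{local}, the terms with $x>k/2$ and $Y\le k-x<2Y$ contribute $O(Y^{-\beta}(w(k)Y+\kappa k^{1-\beta}))$. Summing over dyadic $Y\le\min(M,k)$ and using (\ref{powers}) proves (\ref{AM}). In particular,
\[A_J\le\eps\nu(k),\qquad A\lesssim A_K+\sigma\chi_k\lesssim\nu(k).\]

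\paragraph{The Main Terms.}
Summation by parts gives $\delta\chi_k=\sum_{x<k}(f(x)-D)$ and
\[\delta A=\sum_{y<k}\big[(k-y-1)\bar\rho_y+\bar F(y)\big]\big(f(k-y)-D\big)+\sum_{y<k}y\bar\rho_y\big(f(k-y)-\delta\theta\big).\]
We have $f\le D$ and $\sum_{y<k}\bar F(y)=\bar\chi_k+(k-1)\bar F(k)$. Therefore
\[\delta A\le\sum_{x<k}\bar F(k-x)f(x)-(k-1)\bar F(k)D+|\delta\theta|\bar\chi_k .\]
By Lemmas \ref{shape}(i) and \ref{dgf}, $2\alpha\,\delta A+4\theta^3\delta\chi_k$ is bounded by the right-hand side of (\ref{key}).

The differences of the coefficients $\alpha$ and $\theta^3$ contribute at most $\eps\nu(k)D$, by Lemma \ref{dgf}. The sum in the third term of (\ref{split}) is $O(\nu(k))$ by (\ref{mom}), and its difference is $O(Dku(k))$ by (\ref{parts}). So the third term contributes $O(\sigma\nu(k)D)$. It remains to prove that $\delta B\le\eps\nu(k)D$.

\paragraph{The Term $B$.}
The difference falls on $\eta$, $\rho_y$ or $\rho_x$. The other factors may belong to either solution, and we omit the tildes.

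The term with $\delta\eta$ is at most $\eps DA+CDA_J\le\eps\nu(k)D$, by (\ref{deta}).

Since $\eta$ is monotone, the term with $\delta\rho_y$ is at most $CD\sum_{x<k}x\rho_x\eta(x(k-x))$. By Lemma \ref{local}, the part of this sum with $k-x<d_k$ is $O(\kappa k^{1-\beta})$. By (\ref{etacrude}), the rest is $O(\ell k^{1-2\beta}d_k^{-\beta})=O(\ell k^{1-\beta}d_k^{-2\beta})$. Both are at most $\eps\nu(k)$, by (\ref{powers}).

For the term with $\delta\rho_x$, fix $y$ and put $g(x)=x\eta(xy)\1_{x\ge k-y}$, with $g(0)=0$. Then
\[\sum_{x<k}\delta\rho_x\,g(x)=\sum_{x<k}(f(x)-D)\big(g(x)-g(x-1)\big)\le2D\sum_{x<k}\big(g(x-1)-g(x)\big)_+ .\]
So only the decrease of $g$ matters. We sum this decrease against $\rho_y$ in three ranges.

If $y>k/2$, the decrease is at most $\sum_{x<k}\eta(xk/2)\lesssim\ell k^{1-2\beta}$. These $y$ contribute $O(\ell k^{1-3\beta})$.

If $y\le k/2$, the decrease is at most $k\big(\eta((k-y)y)-\eta(ky)\big)$. By (\ref{etacrude}), the range $d_k\le y\le k/2$ contributes $O(\ell k^{1-\beta}d_k^{-2\beta})$.

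Finally let $y<d_k$. The difference of the two values of $\eta$ is at most $2\Pr[(k-y)y\le X_1X_2\le ky]$. Condition on the smaller factor $j\le\sqrt{ky}$, and apply Lemma \ref{local} to the larger one with $m=m_j=ky/j\ge\sqrt k$. Since $\sum_{j\le\sqrt{ky}}\rho_jm_j^{-\beta}\lesssim\ell k^{-\beta}$, the decrease is at most
\[Ck\sum_{j\le\sqrt{ky}}\rho_j\Big[w(m_j)\Big(\frac yk+\frac1{m_j}\Big)+\kappa m_j^{-\beta}\Big]\lesssim\ell\big(\kappa k^{1-\beta}+k^{1/2}w(k)\big).\]

By (\ref{powers}) and $d_k\le k$, all three ranges contribute at most $\eps\nu(k)$. This proves (\ref{key}).

\paragraph{Proof of Theorem \ref{thm3}.}
The sum in (\ref{key}) is $O(\sigma ku(k)D)$. If $k/K\to0$ along a subsequence, then $\sigma ku(k)=o(1/t)$, and (\ref{key}) contradicts (\ref{max}).

So we may assume that $k\gtrsim K$. The functions $\hat f(\xi)=f(\lceil\xi k\rceil)/D$ on $(0,\infty)$ are bounded by $1$. For every fixed $\zeta>0$, Lemma \ref{dgf} gives
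\[\zeta\int_0^\infty e^{-\zeta\xi}\hat f(\xi)\,d\xi=\frac{\delta\Phi(\zeta/k)}{D}\to0 .\]
By uniqueness of the Laplace transform, $\hat f\to0$ in the weak-$*$ topology of $L^\infty$. Consider also the functions
\[\hat g(\xi)=\frac{\alpha\bar F(k-\lceil\xi k\rceil)+2\theta^3}{\sigma u(k)}\,\1_{\xi\le1-1/k}.\]
They are monotone on their support, and by Lemma \ref{shape}(i) they are bounded by $C(1-\xi)^{-1/2}$. By Helly's theorem and dominated convergence, they form a relatively compact set in $L^1(0,1)$. Hence $\int\hat f\hat g\to0$.

The sum in (\ref{key}) is therefore $o(\sigma ku(k)D)$. The negative term in (\ref{key}) absorbs both this sum and $\eps\sigma ku(k)D$, which leaves $\partial_tf(k)\le\eps D/t$. This contradicts (\ref{max}) and proves Theorem \ref{thm3}. \qed

\end{document}
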